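\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ddd}{\stackrel{\rm def}{=}}
\newcommand{\n}{{\vec n}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jo}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}

\begin{document}

\title[Cyclic subspaces of Jacobi matrices on trees]{A short proof of the cyclic decomposition for Jacobi matrices on trees generated by Angelesco systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Yattselev decomposed the Jacobi matrix of an Angelesco system into cyclic parts described explicitly by multiple orthogonal polynomials. We give a short proof of their theorem, with the same subspaces, generators, and spectral measures. All Angelesco systems are treated at once, without approximation by smooth weights. Orthogonality and completeness follow from one telescoping identity.
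\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Aptekarev, Denisov, and Yattselev \cite{ady1} showed that the recurrence coefficients of an Angelesco system define a bounded self-adjoint Jacobi matrix on a rooted tree. In \cite{ady2} they found its essential spectrum for two analytic weights. For an arbitrary Angelesco system of two measures, Denisov and Yattselev \cite[Section~3.4]{dy} then obtained the decomposition
\[
\ell^2(\V)=\fC^{(O)}\oplus\bigoplus_{X\in\V}\widehat\fC^{(X)}
\]
into explicit cyclic subspaces. It is the central result of \cite{dy}, and we know of no other proof of it. Their argument computes boundary values of Green's functions for Dini-continuous weights, using Hardy space estimates and the Plemelj--Sokhotski formulae. It reaches general measures by weak$^*$ limits, in which point masses are tracked by means of auxiliary measures and the interlacing of zeroes. Orthogonality and completeness are then proved separately.

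The proof below needs none of these steps and uses no statement from \cite{dy}. It rests on two observations. First, a certain Wronskian is holomorphic across the supports of the measures. This turns the formula for Green's functions directly into an identity between measures, whatever their type. Second, the cyclic subspace of a vertex has an explicit orthogonal complement in the space formed by this vertex and the cyclic subspaces of its children, and these complements telescope.

The remainder of the introduction fixes notation and lists the facts we quote. Section~\ref{s:ci} records a form of Stieltjes inversion. Sections~\ref{s:rm} and~\ref{s:gf} develop the first observation. Section~\ref{s:cs} contains the second one and ends with the main result, Theorem~\ref{main}. The necessary information on zeroes is derived in the appendix by counting sign changes.

\section*{Cyclic subspaces and spectral measures}

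By a measure we mean a finite real Borel measure on $\R$ with compact support. Such a measure is determined by its moments. Let $\mathfrak A$ be a bounded self-adjoint operator. The \emph{cyclic subspace} with generator $g$ is the closed span of the vectors $\mathfrak A^jg$, $j\ge0$. The \emph{spectral measure} of $g$ is the positive measure $\rho_g$ with moments $\langle\mathfrak A^jg,g\rangle$. By the Spectral Theorem \cite[Section~VII.2]{rs}, the map $\phi\mapsto\phi(\mathfrak A)g$ extends from polynomials to a unitary map of $L^2(\rho_g)$ onto the cyclic subspace, and it takes multiplication by $x$ to $\mathfrak A$. By polarization, the numbers $\langle\mathfrak A^jg,h\rangle$, when they are all real, are also the moments of a measure.

\section*{Multiple orthogonal polynomials}

An \emph{Angelesco system} is a pair of positive measures $\mu_1,\mu_2$ with infinite supports whose convex hulls $\Delta_1,\Delta_2$ are disjoint. We take $\Delta_1$ to the left of $\Delta_2$, fix a point $\xi$ strictly between them, and put $\Delta\ddd\Delta_1\cup\Delta_2$.

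Let $\Z_+=\{0,1,\ldots\}$ and $\N=\{1,2,\ldots\}$, and write $|\n|=n_1+n_2$. For each non-zero $\n\in\Z_+^2$ there are unique real polynomials $A_\n^{(k)}$ with $\deg A_\n^{(k)}\le n_k-1$, called \emph{type I polynomials}, such that the measure $Q_\n\ddd A_\n^{(1)}\mu_1+A_\n^{(2)}\mu_2$ satisfies
\begin{equation}\label{orth}
\int x^j\,dQ_\n=0\quad(0\le j\le|\n|-2),\qquad \int x^{|\n|-1}\,dQ_\n=1.
\end{equation}
For $\n\in\N^2$ and $i\in\{1,2\}$, with $\vec e_1,\vec e_2$ the standard basis vectors, one has
\begin{equation}\label{rec}
xQ_\n=Q_{\n-\vec e_i}+b_{\n-\vec e_i,i}Q_\n+a_{\n,1}Q_{\n+\vec e_1}+a_{\n,2}Q_{\n+\vec e_2}.
\end{equation}
The coefficients are real, and on $\N^2$ they are bounded and satisfy $a_{\n,i}>0$, see \cite[Section~1 and Theorem~4.1]{ady1}. These facts are needed to define the operator, and they are all that we quote about multiple orthogonality.

Write $\widehat\tau(z)\ddd\int(z-t)^{-1}d\tau(t)$ for the Cauchy integral of a measure $\tau$. By \eqref{orth}, the \emph{function of the second kind} $L_\n\ddd\widehat Q_\n$ behaves like $z^{-|\n|}$ at infinity. For $k\in\{1,2\}$ we split it as
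\begin{equation}\label{split}
L_\n=A_\n^{(k)}\widehat\mu_k+B_\n^{(k)},
\end{equation}
where
\begin{equation}\label{B}
B_\n^{(k)}(z)\ddd\int\frac{A_\n^{(k)}(t)-A_\n^{(k)}(z)}{z-t}\,d\mu_k(t)+\int\frac{A_\n^{(3-k)}(t)}{z-t}\,d\mu_{3-k}(t).
\end{equation}
The function $B_\n^{(k)}$ is holomorphic off $\Delta_{3-k}$ and real on $\R\setminus\Delta_{3-k}$. Hence the Wronskian
\begin{equation}\label{F}
F_{\n,\vec s}\ddd A_{\vec s}^{(k)}B_\n^{(k)}-A_\n^{(k)}B_{\vec s}^{(k)}
=A_{\vec s}^{(k)}L_\n-A_\n^{(k)}L_{\vec s}\qquad\text{near }\Delta_k,\quad k\in\{1,2\},
\end{equation}
is holomorphic in a neighborhood of $\Delta$.

\section*{Jacobi matrices on the rooted tree}

Let $\V$ be the vertex set of the tree with root $O$ in which every vertex $X$ has two children $X_1,X_2$. Denote by $Y_{(p)}$ the parent of $Y$, by $|Y|$ its distance to $O$, and by $\delta^{(Y)}$ the indicator of $Y$. Define $\Pi:\V\to\N^2$ by $\Pi(O)=(1,1)$ and $\Pi(X_i)=\Pi(X)+\vec e_i$. A vertex used in place of a multi-index stands for its image, so that $L_Y=L_{\Pi(Y)}$, $F_{X,Y}=F_{\Pi(X),\Pi(Y)}$, and so on. Fix real $\kappa_1,\kappa_2$ with $\kappa_1+\kappa_2=1$ and set
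\begin{gather*}
V_O\ddd\kappa_1b_{(0,1),1}+\kappa_2b_{(1,0),2},\qquad V_{X_i}\ddd b_{\Pi(X),i},\qquad W_{X_i}\ddd a_{\Pi(X),i},\\
m_O\ddd1,\qquad m_{X_i}\ddd W_{X_i}^{-1/2}m_X.
\end{gather*}
The Jacobi matrix of the system is the bounded self-adjoint operator on $\ell^2(\V)$ given by
\begin{equation}\label{J}
(\jo f)_Y\ddd V_Yf_Y+W_Y^{1/2}f_{Y_{(p)}}+W_{Y_1}^{1/2}f_{Y_1}+W_{Y_2}^{1/2}f_{Y_2},
\end{equation}
where the parent term is omitted at $O$. The same formula defines $\jo f$ for every function $f$ on $\V$.

Let $\V_{[X]}$ consist of $X$ and its descendants. Functions on $\V_{[X]}$ are extended to $\V$ by zero. We write $\jo_{[X]}$ for the compression of $\jo$ to $\ell^2(\V_{[X]})$, and $\fC_{[X]}$ and $\rho_{[X]}$ for the cyclic subspace and the spectral measure of $\delta^{(X)}$ with respect to $\jo_{[X]}$. Finally, $\fC^{(O)}\ddd\fC_{[O]}$.

\section{Cauchy integrals}\label{s:ci}

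By dominated convergence, every measure $\tau$ satisfies
\begin{equation}\label{atom}
\lim_{y\to0^+}\mathrm iy\,\widehat\tau(E+\mathrm iy)=\tau(\{E\}),\qquad E\in\R.
\end{equation}
We use the Stieltjes inversion formula in the following form.

\begin{Lem}\label{inv}
Let $\tau,\sigma$ be measures, and let $f,g$ be holomorphic near an open interval $I$ and real on it. If $f\widehat\tau-g\widehat\sigma$ extends holomorphically across $I$, then $f\tau=g\sigma$ on $I$.
\end{Lem}

\begin{proof}
For a compact interval $K\subset I$, the function
\[
f(z)\widehat\tau(z)-\int_K\frac{f(t)\,d\tau(t)}{z-t}
=\int_K\frac{f(z)-f(t)}{z-t}\,d\tau(t)+f(z)\int_{\R\setminus K}\frac{d\tau(t)}{z-t}
\]
is holomorphic near the interior of $K$, and the same holds for $g$ and $\sigma$. Thus the Cauchy integral of $(f\tau-g\sigma)|_K$ has no jump across the interior of $K$. By Stieltjes inversion, this measure vanishes there.
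\end{proof}

\section{Reference measures}\label{s:rm}

For $\n\in\N^2$, let $E_\n$ be the set of zeroes of $A_\n^{(1)}A_\n^{(2)}$ and put
\[
D_\n(z)\ddd(-1)^{n_2}(z-\xi)A_\n^{(1)}(z)A_\n^{(2)}(z).
\]
The next lemma is proved in the appendix.

\begin{Lem}\label{zeros}
Let $\n\in\N^2$ and $i,k\in\{1,2\}$.
\begin{itemize}
\item[(1)] All the zeroes of $A_\n^{(k)}$ lie in $\Delta_k$, and the polynomial $D_\n/A_\n^{(k)}$ is positive on $\Delta_k$.
\item[(2)] $L_\n$ has no zeroes on $\R\setminus\Delta$.
\item[(3)] $F_{\n,\n+\vec e_i}$ has no zeroes on $\Delta$.
\end{itemize}
\end{Lem}

By (1), $D_\n Q_\n$ is a non-zero positive measure. Its Cauchy integral equals $D_\n L_\n$ by \eqref{orth}, since $(D_\n(z)-D_\n(t))/(z-t)$ has degree at most $|\n|-2$ in $t$. So $1/(D_\n L_\n)$ maps the upper half-plane into itself, is real for large real $z$, and has a simple pole at infinity. Its Herglotz representation therefore reads
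\begin{equation}\label{herg}
\frac1{D_\n(z)L_\n(z)}=\ell_\n(z)-\widehat\upsilon_\n(z),\qquad z\in\C\setminus\R,
\end{equation}
with a real linear polynomial $\ell_\n$ and a positive measure $\upsilon_\n$. For $X\in\V$, define a positive measure on $\Delta$ by
\begin{equation}\label{ref}
\widetilde\rho_X\ddd
\begin{cases}
\big(D_X/A_X^{(k)}\big)\upsilon_X&\text{on }\Delta_k\setminus E_X,\\[2pt]
\mu_k&\text{on }\Delta_k\cap E_X.
\end{cases}
\end{equation}
The first line is the reference measure $\omega_X$ of \cite[Section~3.2]{dy}, so $\widetilde\rho_X$ is the measure denoted by the same symbol in \cite[Section~3.4]{dy}.

\section{Green's functions}\label{s:gf}

Fix $X\in\V$ and $i\in\{1,2\}$. For $Y\in\V_{[X_i]}$, let $\tau_Y$ be the measure determined by
\begin{equation}\label{tau}
\big(\jo_{[X_i]}^j\delta^{(X_i)}\big)_Y=\frac{m_{X_i}}{m_Y}\int x^j\,d\tau_Y,\qquad j\ge0.
\end{equation}
In particular, $\tau_{X_i}=\rho_{[X_i]}$. Up to a constant factor, $\widehat\tau_Y$ is a Green's function of $\jo_{[X_i]}$. The following formula for it comes from \cite{ady1,dy}. We derive it by comparing coefficients, which requires no $\ell^2$ estimate.

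\begin{Lem}\label{green}
For $Y\in\V_{[X_i]}$ we have $L_X\widehat\tau_Y=L_Y$ in $\C\setminus\R$.
\end{Lem}

\begin{proof}
Since $Q_Y$ has zero total mass, taking Cauchy integrals in \eqref{rec} gives
\begin{equation}\label{recL}
zL_Y=L_{Y_{(p)}}+V_YL_Y+W_{Y_1}L_{Y_1}+W_{Y_2}L_{Y_2}.
\end{equation}
For the function $u_Y\ddd(m_{X_i}/m_Y)L_Y/L_X$ on $\V_{[X_i]}$, this says that $zu=\jo_{[X_i]}u+\delta^{(X_i)}$. Each $u_Y$ is holomorphic at infinity and vanishes there, so $u=\sum_{j\ge0}u^{(j)}z^{-j-1}$ entrywise. Comparing coefficients, we get $u^{(0)}=\delta^{(X_i)}$ and $u^{(j+1)}=\jo_{[X_i]}u^{(j)}$. By \eqref{tau}, the claim holds near infinity, and analytic continuation does the rest.
\end{proof}

Lemma~\ref{zeros}(3) allows us to define continuous functions of $x\in\Delta$ by
\begin{equation}\label{Psi}
\Psi_Y(X_i;x)\ddd\frac{m_{X_i}}{m_Y}\,\frac{F_{X,Y}(x)}{F_{X,X_i}(x)},\qquad Y\in\V_{[X_i]}.
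\end{equation}

\begin{Rem}
These are the generalized eigenfunctions of \cite[Section~3.3]{dy}. Indeed, in terms of the polynomials $A_\n^{(0)}\ddd A_\n^{(1)}\widehat\mu_1+A_\n^{(2)}\widehat\mu_2-L_\n$, we have on $\Delta_k$
\[
F_{X,Y}=A_X^{(k)}A_Y^{(0)}-A_Y^{(k)}A_X^{(0)}+\big(A_X^{(3-k)}A_Y^{(k)}-A_Y^{(3-k)}A_X^{(k)}\big)\widehat\mu_{3-k},
\]
which is the commutator expression used there. Moreover, $A_Y^{(k)}$ and $L_Y$ both satisfy \eqref{recL}, hence so does $F_{X,Y}$. As $F_{X,X}=0$, it follows that $\jo_{[X_i]}\Psi(X_i;x)=x\Psi(X_i;x)$.
\end{Rem}

\begin{Prop}\label{meas}
There is a function $\nu_{X_i}$ on $\Delta$, bounded above and below by positive constants, such that
\[
\rho_{[X_i]}=\nu_{X_i}\widetilde\rho_X\qquad\text{and}\qquad
\frac{m_{X_i}}{m_Y}\,\tau_Y=\Psi_Y(X_i;\cdot)\,\rho_{[X_i]},\quad Y\in\V_{[X_i]}.
\]
\end{Prop}

\begin{proof}
We show that
\begin{equation}\label{key}
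\tau_Y=\gamma^{-1}F_{X,Y}\,\widetilde\rho_X,
\end{equation}
where $\gamma$ is a non-vanishing function that does not depend on $Y$ and equals $1$ off the finite set $E_X$. Since $\rho_{[X_i]}$ and $\widetilde\rho_X$ are positive, both claims then follow from Lemma~\ref{zeros}(3), with $\nu_{X_i}\ddd|F_{X,X_i}/\gamma|$.

\emph{Outside $\Delta$.} Lemmas~\ref{green} and~\ref{inv} give $L_X\tau_Y=0$ on $\R\setminus\Delta$. Hence $\tau_Y=0$ there by Lemma~\ref{zeros}(2).

\emph{On $\Delta_k\setminus E_X$.} From now on we omit the superscript $(k)$. Dividing \eqref{F} by $L_X$ gives $F_{X,Y}/L_X=A_Y-A_X\widehat\tau_Y$. By \eqref{herg}, this is the same as
\[
A_X\widehat\tau_Y-F_{X,Y}D_X\widehat\upsilon_X=A_Y-F_{X,Y}D_X\ell_X.
\]
The right-hand side is holomorphic near $\Delta_k$. Lemma~\ref{inv} yields $A_X\tau_Y=F_{X,Y}D_X\upsilon_X$ on $\Delta_k$, and division by $A_X$ gives \eqref{key} off $E_X$.

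\emph{At $E\in\Delta_k\cap E_X$.} Here $A_X(E)=0$ by Lemma~\ref{zeros}(1), so $F_{X,Y}(E)=A_Y(E)B_X(E)$. In particular, $B_X(E)\ne0$ by Lemma~\ref{zeros}(3). Multiply $L_X\widehat\tau_Y=L_Y$ by $(z-E)B_X(E)$ and let $z=E+\mathrm iy\to E$. By \eqref{split} and \eqref{atom},
\[
\gamma(E)\,\tau_Y(\{E\})=F_{X,Y}(E)\,\mu_k(\{E\}),\qquad
\gamma(E)\ddd B_X(E)\big(A_X'(E)\mu_k(\{E\})+B_X(E)\big).
\]
If $\mu_k(\{E\})=0$, then $\gamma(E)=B_X(E)^2\neq0$. Otherwise the first equality with $Y=X_i$ shows that $\gamma(E)\ne0$. This proves \eqref{key} at $E$.
\end{proof}

\section{Cyclic subspaces}\label{s:cs}

\subsection{Trivial cyclic subspaces}

Let $U_X:L^2(\rho_{[X]})\to\fC_{[X]}$ be the unitary map $\phi\mapsto\phi(\jo_{[X]})\delta^{(X)}$. Note that $(U_X\phi)_X=\langle U_X\phi,U_X1\rangle=\int\phi\,d\rho_{[X]}$. By \eqref{tau} and Proposition~\ref{meas},
\begin{equation}\label{U}
(U_{X_i}\phi)_Y=\int\phi(x)\Psi_Y(X_i;x)\nu_{X_i}(x)\,d\widetilde\rho_X(x),\qquad Y\in\V_{[X_i]},
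\end{equation}
for polynomials $\phi$. Both sides are continuous in $\phi\in L^2(\rho_{[X_i]})$, so \eqref{U} holds on this whole space.

\subsection{Non-trivial cyclic subspaces}

This subsection uses only that $V$ and $W>0$ in \eqref{J} are real and bounded. It extends the familiar splitting of spherically symmetric operators on trees, see \cite{af,br,ns}, to coefficients without symmetry. The role of the spectral measures of the branches meeting at one vertex is known from the theory of star graphs, see \cite{sw}.

Fix $X\in\V$. To a vector $f=U_{X_1}\phi_1+U_{X_2}\phi_2$ we attach the complex measure
\[
\eta_f\ddd W_{X_1}^{1/2}\phi_1\rho_{[X_1]}+W_{X_2}^{1/2}\phi_2\rho_{[X_2]},
\]
and we set $\fN^{(X)}\ddd\big\{f\in\fC_{[X_1]}\oplus\fC_{[X_2]}:\eta_f=0\big\}$. Since $f_X=0$, formula \eqref{J} gives
\begin{equation}\label{act}
\jo f=\jo_{[X]}f=U_{X_1}(x\phi_1)+U_{X_2}(x\phi_2)+\eta_f(\R)\,\delta^{(X)}.
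\end{equation}

\begin{Prop}\label{tele}
For every $X\in\V$,
\begin{equation}\label{step}
\C\delta^{(X)}\oplus\fC_{[X_1]}\oplus\fC_{[X_2]}=\fC_{[X]}\oplus\fN^{(X)}.
\end{equation}
Consequently, $\ell^2(\V)=\fC^{(O)}\oplus\bigoplus_{X\in\V}\fN^{(X)}$.
\end{Prop}

\begin{proof}
The left-hand side of \eqref{step} contains $\delta^{(X)}$ and $\jo_{[X]}\delta^{(X)}$. By \eqref{act} it is invariant under $\jo_{[X]}$, so it contains $\fC_{[X]}$. A vector $f$ in it is orthogonal to $\fC_{[X]}$ exactly when $(\jo_{[X]}^jf)_X=0$ for all $j\ge0$. For $j=0$ this means that $f=U_{X_1}\phi_1+U_{X_2}\phi_2$. For such $f$, if the moments of $\eta_f$ of order less than $j$ vanish, then iterating \eqref{act} gives
\[
\jo_{[X]}^jf=U_{X_1}(x^j\phi_1)+U_{X_2}(x^j\phi_2),\qquad
\big(\jo_{[X]}^{j+1}f\big)_X=\int x^j\,d\eta_f.
\]
So $f\perp\fC_{[X]}$ if and only if all the moments of $\eta_f$ vanish, that is, $\eta_f=0$. This proves \eqref{step}.

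Now put $\mathfrak H_N\ddd\ell^2(\{Y:|Y|<N\})\oplus\bigoplus_{|X|=N}\fC_{[X]}$. Then $\mathfrak H_0=\fC^{(O)}$, and summing \eqref{step} over $|X|=N$ gives
\[
\mathfrak H_{N+1}=\mathfrak H_N\oplus\bigoplus_{|X|=N}\fN^{(X)}.
\]
Every finitely supported function lies in some $\mathfrak H_N$, and the second claim follows.
\end{proof}

\subsection{Orthogonal decomposition}

Following \cite{dy}, let
\[
\widehat\Psi_Y(X;x)\ddd(-1)^iW_{X_i}^{-1/2}\Psi_Y(X_i;x),\qquad Y\in\V_{[X_i]},\quad i\in\{1,2\},
\]
and let $\widehat\Psi_Y(X;x)\ddd0$ for all other $Y$. The contributions of $X_1$ and $X_2$ to \eqref{J} cancel at $X$, so $\jo\widehat\Psi(X;x)=x\widehat\Psi(X;x)$. Define
\[
T_X\alpha\ddd\int\alpha(x)\widehat\Psi(X;x)\,d\widetilde\rho_X(x),\qquad
\widehat\fC^{(X)}\ddd\big\{T_X\alpha:\alpha\in L^2(\widetilde\rho_X)\big\},
\]
where the integral is taken at each vertex separately. Put also $h_X\ddd\sum_{i=1}^2(W_{X_i}\nu_{X_i})^{-1}$.

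\begin{Thm}[Denisov--Yattselev]\label{main}
For every Angelesco system and all real $\kappa_1,\kappa_2$ with $\kappa_1+\kappa_2=1$,
\[
\ell^2(\V)=\fC^{(O)}\oplus\bigoplus_{X\in\V}\widehat\fC^{(X)}
\]
is an orthogonal sum of cyclic subspaces of $\jo$. The map $T_X$ is unitary from $L^2(h_X\widetilde\rho_X)$ onto $\widehat\fC^{(X)}$, and $\jo T_X\alpha=T_X(x\alpha)$. Each of the vectors
\[
g_i^{(X)}\ddd T_X\big((-1)^iW_{X_i}^{1/2}\nu_{X_i}\big),\qquad i\in\{1,2\},
\]
generates $\widehat\fC^{(X)}$, coincides with $\delta^{(X_i)}$ on $\V_{[X_i]}$, and has spectral measure $W_{X_i}\nu_{X_i}^2h_X\widetilde\rho_X$.
\end{Thm}

\begin{proof}
By Proposition~\ref{meas}, the measures $\rho_{[X_1]}$, $\rho_{[X_2]}$, $\widetilde\rho_X$, and $h_X\widetilde\rho_X$ have the same square-integrable functions. Further, $f=U_{X_1}\phi_1+U_{X_2}\phi_2$ satisfies $\eta_f=0$ if and only if
\[
\phi_i=(-1)^iW_{X_i}^{-1/2}\alpha/\nu_{X_i},\qquad i\in\{1,2\},
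\]
for some $\alpha\in L^2(\widetilde\rho_X)$. By \eqref{U}, the vector with these components is $T_X\alpha$. Hence $\widehat\fC^{(X)}=\fN^{(X)}$, and the decomposition is that of Proposition~\ref{tele}. Moreover,
\[
\|T_X\alpha\|^2=\sum_{i=1}^2\int|\phi_i|^2\nu_{X_i}\,d\widetilde\rho_X=\int|\alpha|^2h_X\,d\widetilde\rho_X,
\]
and $\jo T_X\alpha=T_X(x\alpha)$ by \eqref{act}. So $T_X\alpha$ has spectral measure $|\alpha|^2h_X\widetilde\rho_X$. For $\alpha=(-1)^iW_{X_i}^{1/2}\nu_{X_i}$ we have $\phi_i=1$, that is, $U_{X_i}\phi_i=\delta^{(X_i)}$. Since $\alpha$ and $1/\alpha$ are then bounded, the polynomial multiples of $\alpha$ are dense in $L^2(h_X\widetilde\rho_X)$. Thus $g_i^{(X)}$ is a generator.
\end{proof}

\begin{Rem}
The theorem needs no formula for the generalized eigenfunction attached to $\fC^{(O)}$, but Lemma~\ref{inv} supplies one as well. Give $O$ a formal parent $*$ with $Q_*\ddd\kappa_2Q_{\vec e_1}+\kappa_1Q_{\vec e_2}$, and define $\tau_Y$ by \eqref{tau} with $O$ in place of $X_i$. Then \eqref{recL} holds at $O$ and $L_*\sim1/z$ at infinity, so the proof of Lemma~\ref{green} gives $L_*\widehat\tau_Y=L_Y$. Hence
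\[
L_O\widehat\tau_Y-L_Y\widehat\tau_O=0\qquad\text{and, near $\Delta$,}\qquad
F_{*,O}\widehat\tau_Y-F_{*,Y}\widehat\tau_O=-F_{O,Y}.
\]
The measures $Q_*$ and $Q_O$ are linearly independent combinations of $\mu_1,\mu_2$ with constant coefficients. So on $\Delta_k$ the function $F_{*,O}$ is a non-zero multiple of $\widehat\mu_{3-k}$ and has no zeroes. Therefore the eigenfunction $m_Y^{-1}d\tau_Y/d\rho_{[O]}$ equals $m_Y^{-1}F_{*,Y}/F_{*,O}$ on $\Delta$ and $m_Y^{-1}L_Y/L_O$ off $\Delta$.
\end{Rem}

\section{Appendix}

It remains to prove Lemma~\ref{zeros}, whose assertions also appear in \cite{dy}. We deduce all three from the classical sign-change argument for the normality of Angelesco systems, see \cite{nik}. The device of dividing out a zero to contradict the normality of a modified system was used for zeroes of the polynomials themselves in \cite{hva,kv}.

\begin{Lem}\label{sign}
Let $\vec r\in\Z_+^2$ and $R=w\,(p_1\mu_1+p_2\mu_2)\ne0$, where $p_k$ is a real polynomial of degree at most $r_k-1$ and $w$ is real, continuous, and non-vanishing on $\Delta$. Then $\int q\,dR\neq0$ for some polynomial $q$ of degree at most $|\vec r|-1$.
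\end{Lem}

\begin{proof}
Let $q_k$ be the monic polynomial whose zeroes are those of $p_k$ in $\Delta_k$, with multiplicities, and let $q_k=1$ if $p_k\equiv0$. The measure $q_1q_2R$ has constant sign on each $\Delta_k$. If it is non-zero on both intervals and the two signs differ, take $q=(x-\xi)q_1q_2$. Otherwise take $q=q_1q_2$. In both cases $\deg q\le|\vec r|-1$ and $qR$ has constant sign. As the supports of $\mu_1,\mu_2$ are infinite, $qR\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeros}]
(1) Apply the above construction to $R=Q_\n$. By \eqref{orth}, $\deg q=|\n|-1$. This forces $q=(x-\xi)q_1q_2$, $\deg q_k=n_k-1$, and $A_\n^{(k)}=\lambda_kq_k$ with constants $\lambda_k\ne0$. Since $\int q\,dQ_\n=1$, the measure $qQ_\n$ is positive, which means that $\lambda_k(x-\xi)q_{3-k}>0$ on $\Delta_k$. Thus $\lambda_2>0$ and $(-1)^{n_2}\lambda_1>0$, and therefore $D_\n/A_\n^{(k)}=|\lambda_1\lambda_2|\lambda_k^{-1}(x-\xi)q_{3-k}>0$ on $\Delta_k$.

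(2) Suppose that $L_\n(x)=0$ for some $x\in\R\setminus\Delta$, and let $dR(t)=dQ_\n(t)/(x-t)$. Then $R$ has zero total mass, and by \eqref{orth} it annihilates $(x-t)t^j$ for $0\le j\le|\n|-2$. So it annihilates all polynomials of degree at most $|\n|-1$. This contradicts Lemma~\ref{sign} with $\vec r=\n$.

(3) Suppose that the determinant $F_{\n,\n+\vec e_i}(x)$ vanishes at some $x\in\Delta_k$. Then there are real $c,c'$, not both zero, such that
\[
cA_\n^{(k)}(x)+c'A_{\n+\vec e_i}^{(k)}(x)=0,\qquad cB_\n^{(k)}(x)+c'B_{\n+\vec e_i}^{(k)}(x)=0.
\]
The measure $Q=cQ_\n+c'Q_{\n+\vec e_i}$ is non-zero by \eqref{orth}. By the first equality, we can write $Q=(x-t)p_k\mu_k+p_{3-k}\mu_{3-k}$ with polynomials $p_1,p_2$ in $t$. Put
\[
R=p_k\mu_k+(x-t)^{-1}p_{3-k}\mu_{3-k}.
\]
By \eqref{B}, the second equality says that $R$ has zero total mass. Since $(x-t)R=Q$, we conclude as in (2) that $R$ annihilates all polynomials of degree at most $|\n|-1$. This contradicts Lemma~\ref{sign} with $\vec r=\n+\vec e_i-\vec e_k$, $w=1$ on $\Delta_k$, and $w=(x-t)^{-1}$ on $\Delta_{3-k}$.
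\end{proof}

\begin{thebibliography}{99}

\bibitem{af} C. Allard and R. Froese, \emph{A Mourre estimate for a Schr\"odinger operator on a binary tree}, Rev. Math. Phys. \textbf{12} (2000), 1655--1667.

\bibitem{ady1} A.~I. Aptekarev, S.~A. Denisov, and M.~L. Yattselev, \emph{Self-adjoint Jacobi matrices on trees and multiple orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{373} (2020), 875--917; arXiv:1806.10531.

\bibitem{ady2} A.~I. Aptekarev, S.~A. Denisov, and M.~L. Yattselev, \emph{Jacobi matrices on trees generated by Angelesco systems: asymptotics of coefficients and essential spectrum}, J. Spectr. Theory \textbf{11} (2021); arXiv:2004.04113.

\bibitem{br} J. Breuer, \emph{Singular continuous spectrum for the Laplacian on certain sparse trees}, Comm. Math. Phys. \textbf{269} (2007), 851--857.

\bibitem{dy} S.~A. Denisov and M.~L. Yattselev, \emph{Spectral theory of Jacobi matrices on trees whose coefficients are generated by multiple orthogonality}, Adv. Math. \textbf{396} (2022), 108114; arXiv:2008.08210.

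\bibitem{hva} M. Haneczok and W. Van Assche, \emph{Interlacing properties of zeros of multiple orthogonal polynomials}, arXiv:1108.3917.

\bibitem{kv} R. Kozhan and M. Vaktn\"as, \emph{Zeros of multiple orthogonal polynomials: location and interlacing}, arXiv:2503.15122.

\bibitem{ns} K. Naimark and M. Solomyak, \emph{Eigenvalue estimates for the weighted Laplacian on metric trees}, Proc. London Math. Soc. \textbf{80} (2000), 690--724.

\bibitem{nik} E.~M. Nikishin and V.~N. Sorokin, \emph{Rational Approximations and Orthogonality}, Transl. Math. Monogr. 92, Amer. Math. Soc., 1991.

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem{sw} S. Simonov and H. Woracek, \emph{Spectral multiplicity of selfadjoint Schr\"odinger operators on star-graphs with standard interface conditions}, arXiv:1210.5966.

\end{thebibliography}

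\end{document}
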